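\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Lie identities on symmetric elements]{An elementary approach to Lie identities on symmetric elements of restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u(L)$ be the restricted enveloping algebra of a restricted Lie algebra $L$ in odd characteristic. Siciliano and Usefi described when the symmetric elements of $u(L)$ are bounded Lie Engel, Lie nilpotent or Lie solvable. We give a short proof of their three theorems by transferring Lie identities from the symmetric elements to a Poisson algebra with constant bracket. This replaces the structure theory of PI algebras used in the original proof.
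\end{abstract}

\subjclass[2020]{16S30, 16W10, 17B50, 17B63}

\maketitle

\section{Introduction}

For an algebra $A$ with involution, write $A^+$ and $A^-$ for the spaces of symmetric and skew-symmetric elements. By a theorem of Amitsur \cite{A68}, a polynomial identity on either space forces some polynomial identity on $A$. One may then ask whether a particular kind of identity, such as Lie nilpotence, passes to $A$. For group algebras this question is studied in \cite{GS93,L99,LSS}, among other papers.

Let $L$ be a restricted Lie algebra over a field $\F$ of characteristic $p>2$. Its restricted enveloping algebra $u(L)$ carries the \emph{principal involution} $\top$, the $\F$-linear antiautomorphism extending $x\mapsto -x$ on $L$. The Lie properties of $u(L)$ were determined by Riley and Shalev \cite{RS}, those of $u(L)^-$ by Siciliano \cite{Sal}, and those of $u(L)^+$ by Siciliano and Usefi \cite{SU}. This note gives a new proof of the three main theorems of \cite{SU}. In their statements $L'=[L,L]$, and a subset $S$ of $L$ is called \emph{$p$-nilpotent} if there is one $m$ with $x^{[p]^m}=0$ for all $x\in S$.

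\begin{thm}\label{bengel}
For a restricted Lie algebra $L$ in characteristic $p>2$, these statements are equivalent:
\begin{enumerate}
\item[{\normalfont 1)}] $u(L)^+$ is bounded Lie Engel;
\item[{\normalfont 2)}] $u(L)$ is bounded Lie Engel;
\item[{\normalfont 3)}] $L$ is nilpotent, $L'$ is $p$-nilpotent, and some restricted ideal $I$ of finite codimension in $L$ has $\dim I'<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{nilpotent}
For a restricted Lie algebra $L$ in characteristic $p>2$, these statements are equivalent:
\begin{enumerate}
\item[{\normalfont 1)}] $u(L)^+$ is Lie nilpotent;
\item[{\normalfont 2)}] $u(L)$ is Lie nilpotent;
\item[{\normalfont 3)}] $L$ is nilpotent, $L'$ is $p$-nilpotent, and $\dim L'<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{solvable}
For a restricted Lie algebra $L$ in characteristic $p>2$, these statements are equivalent:
\begin{enumerate}
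\item[{\normalfont 1)}] $u(L)^+$ is Lie solvable;
\item[{\normalfont 2)}] $u(L)$ is Lie solvable;
\item[{\normalfont 3)}] $L'$ is $p$-nilpotent and $\dim L'<\infty$.
\end{enumerate}
\end{thm}

In each theorem 2)$\Rightarrow$1) is trivial. The implication 3)$\Rightarrow$2) does not involve the involution and is proved in \cite{RS}; we quote it, as does \cite{SU}. Our subject is 1)$\Rightarrow$3).

The proof of this implication in \cite{SU} starts from Amitsur's theorem and the Passman--Petrogradsky description of the PI algebras $u(L)$ \cite{Pa,Pe}, and continues through nested inductions on derived length and codimension. It also uses theorems of Kukin, Stewart and Razmyslov--Kemer--Braun, results of \cite{LSS}, and the implication 2)$\Rightarrow$3) of \cite{RS}. None of these is needed here, and only textbook algebra is assumed. The main step is Lemma~\ref{transfer}: if $L$ is infinite-dimensional, every multilinear Lie identity of $u(L)^+$ holds in a Poisson algebra whose generators have constant brackets. The finiteness conditions in 3) are then read off by substituting elements of degree at most two.

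Several ingredients have earlier sources. Extracting identities in products of simple brackets is Farkas's idea of customary identities \cite{F}. Their use to bound the ranks of the maps $\ad x$ follows the delta-set method of Passman and Bahturin, applied to Poisson algebras by Giambruno and Petrogradsky \cite{GP} and by Monteiro Alves and Petrogradsky \cite{MP}; see the survey \cite{Pe20}. Those papers assume an identity on the whole Poisson algebra, whereas we have one only on its even part. The device of inserting auxiliary factors and then cancelling them is used in \cite{Sal,SU} when $L$ has infinite-dimensional center. Two short arguments adapted from \cite{SU} are indicated where they occur.

\section{Preliminaries}

From now on $L$ is a restricted Lie algebra over a field $\F$ of characteristic $p>2$. We regard $L$ as a subspace of $u(L)$, where $x^{[p]}=x^p$. Long brackets are left-normed, and $[a,{}_nb]=[a,b,\ldots,b]$ with $n$ copies of $b$. For a subspace $S$ of a Lie algebra put $\delta_0(S)=S$ and $\delta_{i+1}(S)=[\delta_i(S),\delta_i(S)]$. We call $S$ \emph{bounded Lie Engel}, \emph{Lie nilpotent} or \emph{Lie solvable} if, for some $n$, respectively $[a,{}_nb]=0$ holds on $S$, $[a_1,\ldots,a_n]=0$ holds on $S$, or $\delta_n(S)=0$. The last two conditions are multilinear identities. The lower central series of $L$ is written $\gamma_i(L)$, and $S_p$ is the restricted subalgebra generated by $S\subseteq L$.

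If $K$ is a $\top$-invariant ideal of $u(L)$, a symmetric element $a+K$ of $u(L)/K$ lifts to the symmetric element $(a+a^\top)/2$. Hence identities of $u(L)^+$ hold in $(u(L)/K)^+$.

Filter $u(L)$ by degree in $L$, and let $R$ be the associated graded algebra. By the PBW theorem, for any basis $\{x_i\}$ of $L$,
$$
R=\F[x_i]/(x_i^p).
$$
In particular, a product of linearly independent elements of $L$, each with exponent less than $p$, is nonzero in $R$. Also, every linear form on $L$ extends to a derivation of $R$. The commutator of $u(L)$ induces a Poisson bracket $\{\ ,\ \}_R$ of degree $-1$ on $R$, with $\{x,y\}_R=[x,y]$ for $x,y\in L$. (A Poisson bracket is a Lie bracket that is a derivation in each argument.)

Let $P=R\otimes_{\F}R$, and write $a$ for $a\otimes1$ and $\bar a$ for $1\otimes a$. Thus $P$ is the truncated polynomial algebra in the variables $\bar x_i$ with coefficients in $R$. We grade it by degree in these variables and give it the $R$-bilinear Poisson bracket
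\begin{equation}\label{bracket}
\{g,h\}=\sum_{i,j}[x_i,x_j]\,\frac{\partial g}{\partial\bar x_i}\,\frac{\partial h}{\partial\bar x_j}.
\end{equation}
For $x,y\in L$, the bracket $\{\bar x,\bar y\}=[x,y]$ lies in the ring of constants $R$.

We shall need a weak form of a theorem of P.~M.~Neumann \cite{N}. The following argument for it is standard.

\begin{lem}\label{neumann}
If $H$ is a Lie algebra and $\dim[x,H]$ is bounded for $x\in H$, then $\dim H'<\infty$.
\end{lem}

\begin{proof}
Choose $x$ with $\dim[x,H]$ maximal, and let $[x,y_1],\ldots,[x,y_r]$ be a basis of $[x,H]$. The centralizer $C$ of $y_1,\ldots,y_r$ has a finite-dimensional vector space complement $W$. For $c\in C$ we have $[x+c,y_i]=[x,y_i]$, so $[x+c,H]=[x,H]$ by maximality. Hence $[C,H]\subseteq[x,H]$, and $H'=[x,H]+[W,H]$ is finite-dimensional.
\end{proof}

\section{Proofs of the main results}

Symmetric elements of $u(L)$ give even polynomials in $R$. The idea of the first lemma is that evenness puts no constraint on the Taylor expansion of a function at a point other than the origin. We therefore expand at a generic point and keep the lowest terms.

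\begin{lem}\label{transfer}
If $\dim L=\infty$, then every multilinear Lie identity $f(X_1,\ldots,X_n)$ of $u(L)^+$ holds in $P$.
\end{lem}

\begin{proof}
The involution induces multiplication by $(-1)^k$ on the degree $k$ component of $R$. So every homogeneous element of even degree has a symmetric representative $(a+a^\top)/2$ in $u(L)$. Taking leading terms shows that $f$, evaluated with $\{\ ,\ \}_R$, vanishes on the even part $E$ of $R$.

Let $\tau\colon R\to P$ be the algebra homomorphism with $\tau(x)=x+\bar x$ for $x\in L$. It exists because $(x+\bar x)^p=0$. Define a second $R$-bilinear Poisson bracket $\{\ ,\ \}_\tau$ on $P$ by replacing $[x_i,x_j]$ in \eqref{bracket} with $[x_i,x_j]+\overline{[x_i,x_j]}$. Then
$$
\{\tau(a),\tau(b)\}_\tau=\tau(\{a,b\}_R)
$$
for $a,b\in L$, and hence for all $a,b\in R$ by the Leibniz rule. Therefore $f$, evaluated with $\{\ ,\ \}_\tau$, vanishes on the $R$-span $B$ of $\tau(E)$. This span is an associative subalgebra of $P$. For all $t,x\in L$ it contains
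\begin{equation}\label{jet}
2t\,\tau(tx)-x\,\tau(t^2)-t^2x=2t^2\bar x+\big(2t\,\bar t\,\bar x-x\,\bar t^{\,2}\big),
\end{equation}
where the terms in parentheses have degree two.

Let $g_1,\ldots,g_n$ be monomials in the $\bar x_i$, let $N$ be the sum of their degrees, and take any $t_1,\ldots,t_N\in L$. Multiplying elements of the form \eqref{jet}, one for each of the $N$ factors, we find $b_1,\ldots,b_n\in B$ with
$$
b_j=r_jg_j+\text{terms of higher degree},\qquad r_j\in R,\quad r_1\cdots r_n=t_1^2\cdots t_N^2 .
$$
The bracket $\{\ ,\ \}_\tau$ is the sum of $\{\ ,\ \}$, which lowers degree by two, and an operation which lowers degree by one. Hence the component of degree $N-2(n-1)$ of the relation $f(b_1,\ldots,b_n)=0$ reads
$$
t_1^2\cdots t_N^2\,f(g_1,\ldots,g_n)=0,
$$
with $f$ now evaluated using $\{\ ,\ \}$. Choose the $t_j$ to be distinct basis vectors that do not occur in the coefficients of $f(g_1,\ldots,g_n)$. As $p>2$, it follows that $f(g_1,\ldots,g_n)=0$. The monomials span $P$ over $R$, so the lemma is proved.
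\end{proof}

\begin{prop}\label{ideal}
If $u(L)^+$ is bounded Lie Engel, then $L$ has a restricted ideal $I$ of finite codimension with $\dim I'<\infty$.
\end{prop}

\begin{proof}
We may assume that $L$ is infinite-dimensional and nonabelian. For $y,v\in L$ and elements $b_1,\ldots,b_k$ of the form $\bar s\,\bar t$ with $s,t\in L$, put
$$
F_k(y;b_1,\ldots,b_k;v)=\sum_{\sigma\in S_k}\{\bar y,b_{\sigma(1)},\ldots,b_{\sigma(k)},\bar v\}.
$$
The rule $\{\bar y,\bar s\,\bar t\}=[y,s]\bar t+[y,t]\bar s$ shows that $F_k$ is a sum of products in $R$ of $k+1$ commutators. In each product, each of the $2k+2$ arguments from $L$ occurs exactly once. Linearizing the Engel identity and applying Lemma~\ref{transfer}, we see that some $F_k$ vanishes identically. Take $k$ minimal; then $k\geq1$, since $F_0=[y,v]$.

Fix a nonzero value $c=F_{k-1}(w;b_1,\ldots,b_{k-1};v)$, and list its arguments from $L$ as $w_1,\ldots,w_{2k}$. For $x,y\in L$, sort the terms of $F_k(y;b_1,\ldots,b_{k-1},\bar x\bar w;v)$ by the commutator containing $y$. This commutator is $[y,x]$ precisely when $\bar x\bar w$ is applied first and the summand $[y,x]\bar w$ is chosen. Thus
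\begin{equation}\label{linear}
c\,[y,x]+\sum_{j=1}^{2k}c_j(x)\,[y,w_j]=0,
\end{equation}
where $c_j(x)$ is linear in $x$ and independent of $y$. Moreover, $c$ and the $c_j(x)$ lie in the subalgebra of $R$ generated by the span $U_x$ of all $[w_i,w_j]$ and $[x,w_j]$.

Choose a linear map $\phi\colon R\to\F$ with $\phi(c)=1$. The subspace
$$
V=\{x\in L\mid \phi(c_j(x))=0\text{ for all }j\}
$$
has finite codimension in $L$. Let $x\in V$, and let $\lambda$ be any linear form on $L$ vanishing on $U_x$. The derivation of $R$ extending $\lambda$ kills $c$ and the $c_j(x)$. Applying this derivation and then $\phi$ to \eqref{linear} gives $\lambda([y,x])=0$. Hence $[L,x]\subseteq U_x$, so $\ad x$ has rank at most $\binom{2k+1}{2}$ for all $x\in V$.

Let $I$ consist of all $x\in L$ for which $\ad x$ has finite rank. It is a restricted ideal, since the finite rank operators form an ideal of $\mathrm{End}(L)$. As $V\subseteq I$, both $L/I$ and $I/V$ are finite-dimensional. So the ranks are bounded on $I$ as well, and Lemma~\ref{neumann} gives $\dim I'<\infty$.
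\end{proof}

\begin{prop}\label{finite}
If $u(L)^+$ is Lie solvable, then $\dim L'<\infty$.
\end{prop}

\begin{proof}
We may assume $\dim L=\infty$, so that $\delta_n(P)=0$ for some $n\geq1$ by Lemma~\ref{transfer}. Fix $0\neq x\in L$. Put $J=[x,L]$, and let $J^k\subseteq R$ be the span of the products of $k$ elements of $J$, with $J^0=\F$. For $r,s\in R$ and $y,z\in L$ we have
$$
\{r\bar x^2,\{s\bar x^2,\bar y\bar z\}\}=8rs\,[x,y]\,[x,z]\,\bar x^2 .
$$
Since $\delta_i(P)$ is a Lie ideal of $P$, the inclusion $J^k\bar x^2\subseteq\delta_i(P)$ therefore implies $J^{2k+2}\bar x^2\subseteq\delta_{i+1}(P)$. Starting from $k=i=0$, we reach $J^{2^{n+1}-2}\bar x^2=0$, that is, $J^{2^{n+1}-2}=0$. Linearly independent elements of $L$ have nonzero product in $R$, so $\dim J<2^{n+1}-2$. Now apply Lemma~\ref{neumann}.
\end{proof}

The first two theorems follow. Recall that only 1)$\Rightarrow$3) has to be shown.

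\begin{proof}[Proof of Theorem \ref{bengel}]
Choose a power $q>1$ of $p$ such that $[a,{}_qb]=0$ on $u(L)^+$, and let $I$ be as in Proposition~\ref{ideal}. Given $x,y\in L$, put $w=x^q\in L$. In $u(L)$ we have $[y^2,w^2]=[y^2,{}_qx^2]=0$, so in $R$
$$
0=\{y^2,w^2\}_R=4\,y\,w\,[y,w].
$$
Suppose $[y,w]\neq0$. Then $y$ and $w$ are independent. The product $yw[y,w]$ either has three independent factors or equals $\alpha y^2w+\beta yw^2$ with $(\alpha,\beta)\neq(0,0)$. In both cases it is nonzero, a contradiction. Thus $(\ad x)^q=0$ for all $x\in L$.

On each of $L/I$, $I/I'$ and $I'$, the operators $\ad x$ generate a finite-dimensional unital associative algebra. Indeed, two of these spaces are finite-dimensional, and $I/I'$ is a module over the finite-dimensional algebra $u(L/I)$. By Engel's theorem, applied to the regular representations of these three algebras, all sufficiently long products of operators $\ad x$ vanish on the three spaces. Hence $L$ is nilpotent.

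We show that $L'$ is $p$-nilpotent by induction on the class $c$ of $L$, using a computation from \cite[\S3]{SU}. We may assume $c\geq2$. For $x\in\gamma_{c-1}(L)$ and $y\in L$, the element $z=[x,y]$ is central and $[x^2,xy+yx]=4x^2z$ in $u(L)$. Consequently
$$
0=[x^2,{}_q\,(xy+yx)]=4^qx^2z^q .
$$
Taking the commutator with $y$ twice gives $z^{q+2}=0$, so $z^{pq}=0$. The central restricted ideal $K=\gamma_c(L)_p$ is spanned by the powers $z^{p^i}$, $i\geq0$, of such elements. Hence $a^{pq}=0$ for all $a\in K$. By induction $(L/K)'$ is $p$-nilpotent, and therefore so is $L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
A Lie nilpotent subspace is bounded Lie Engel, and by the Jacobi identity it is also Lie solvable. Apply Theorem~\ref{bengel} and Proposition~\ref{finite}.
\end{proof}

It remains to prove $p$-nilpotence in the solvable case. In the next proof, the bound $d\leq2$ is known from \cite{LSS}, and the idea of comparing it with an adjoint representation comes from \cite[\S3]{SU}.

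\begin{lem}\label{degree}
If $\F$ is algebraically closed and $u(L)^+$ is Lie solvable, then every finite-dimensional irreducible representation of $u(L)$ has degree one.
\end{lem}

\begin{proof}
Let $\rho\colon u(L)\to M_d(\F)$ be irreducible, with kernel $K$. By Burnside's theorem $\rho$ is onto. Note that $M_m(\F)$ is Lie solvable only for $m=1$, because $\mathfrak{sl}_2(\F)$ is simple.

If $K^\top\not\subseteq K$, then the nonzero ideal $\rho(K^\top)$ is all of $M_d(\F)$. Since $\rho(a+a^\top)=\rho(a)$ for $a\in K^\top$, we get $\rho(u(L)^+)=M_d(\F)$, so $d=1$.

Otherwise $\top$ induces an $\F$-linear involution of $M_d(\F)$ whose symmetric elements are Lie solvable. In a suitable basis, such an involution is the transpose or the standard symplectic involution. For the transpose, $[e_{ii},e_{ij}+e_{ji}]=e_{ij}-e_{ji}$ and $\mathfrak{so}_3(\F)$ is perfect, so $d\leq2$. In the symplectic case $d=2m$, and $\mathrm{diag}(a,a^{t})$ is symmetric for every $a\in M_m(\F)$, so $m=1$. Thus $d\leq2$ for every $\rho$.

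Suppose $d=2$. Both involutions preserve the trace and $\rho(L)$ consists of skew-symmetric elements, so $\rho(L)\subseteq\mathfrak{sl}_2(\F)$. As $ab+ba$ is scalar for $a,b\in\mathfrak{sl}_2(\F)$, the space $\F1+\rho(L)$ is an associative subalgebra. It must be $M_2(\F)$, whence $\rho(L)=\mathfrak{sl}_2(\F)$. But then $x\mapsto\ad\rho(x)$ defines an irreducible representation of $u(L)$ on $\mathfrak{sl}_2(\F)$. Its degree is three, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
By Proposition~\ref{finite}, $\dim L'<\infty$. To prove that $L'$ is $p$-nilpotent we may take $\F$ algebraically closed, since multilinear identities survive extension of scalars. Choose a finite-dimensional subspace $H\supseteq L'$ with $[H,H]=L'$. It is a Lie subalgebra, and replacing $L$ with $H_p$ does not change $L'$. Then $u(L)$ is spanned by the ordered monomials in a basis $h_1,\ldots,h_k$ of $H$.

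For each $i$ the operators $(\ad h_i)^{p^j}$, $j\geq0$, are linearly dependent on $H$. So some element $c_i=h_i^{p^m}+\sum_{j<m}\alpha_jh_i^{p^j}$ commutes with $H$ and is therefore central. It follows that $u(L)$ is a finitely generated module over $\F[c_1,\ldots,c_k]$.

Suppose that $z\in L'$ is not nilpotent in $u(L)$. By the Nullstellensatz, the commutative subalgebra $D=\F[c_1,\ldots,c_k,z]$ has a maximal ideal $\mathfrak n$ of codimension one containing $z-\alpha$ for some $0\neq\alpha\in\F$. Since $u(L)$ is a faithful finitely generated right $D$-module, the left $u(L)$-module $M=u(L)/u(L)\mathfrak n$ is finite-dimensional and, by Nakayama's lemma, nonzero. The image of $1$ in $M$ is an eigenvector of $z$ with eigenvalue $\alpha$. However, the composition factors of $M$ are one-dimensional by Lemma~\ref{degree}, so $z\in L'$ acts nilpotently on $M$. This is a contradiction.

Thus all elements of $L'$ are nilpotent. The associative algebra they generate is spanned by the ordered monomials in a finite basis of $L'$, so it is finite-dimensional. Its nilpotent elements therefore have bounded index, and $L'$ is $p$-nilpotent.
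\end{proof}

\section{Concluding remarks}

The proofs of 1)$\Rightarrow$3) use nothing from \cite{RS}. In odd characteristic they therefore also reprove the implications 2)$\Rightarrow$3) of Riley and Shalev. As observed in \cite[\S4]{SU}, the inclusion $[u(L)^+,u(L)^+]\subseteq u(L)^-$ makes the Lie solvable case of \cite{Sal} a consequence of Theorem~\ref{solvable} as well.

The argument is also quantitative. If $\dim L=\infty$ and $\delta_n(u(L)^+)=0$, the proof of Proposition~\ref{finite} shows that every $\ad x$ has rank less than $2^{n+1}-2$. The proof of Lemma~\ref{neumann} then bounds $\dim L'$ by a function of $n$ alone.

\end{document}
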